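\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,dsfont,hyperref}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem*{thmA}{Theorem A}
 \newtheorem*{thmB}{Theorem B}
 \newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
 \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}
 \numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\one}{\mathds{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\hlight}[1]{\textit{\textbf{#1}}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The Wiener property for groups with a Gelfand pair]{The Wiener property for groups with a Gelfand pair}
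\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally compact group $G$ with a Gelfand pair is Wiener if and only if it is amenable. These conditions are also equivalent to $G$ having subexponential growth, and to $L^1(G)$ being Hermitian. This removes both hypotheses on boundary representations from a theorem of Carter and White, and supplies its converse. The implication from Wiener to amenable holds more generally for groups with a cocompact amenable subgroup. It does not hold for all groups: we show that Thompson's group $V$ is Wiener.
\end{abstract}

\maketitle

\section{Introduction}

Wiener's Tauberian theorem \cite{Wie32} says that the translates of an integrable function on the real line span a dense subspace of $L^1(\mathbb{R})$ exactly when its Fourier transform has no zeros. Equivalently, each proper closed ideal of $L^1(\mathbb{R})$ is annihilated by a unitary character. On a general locally compact group the characters have to be replaced by irreducible unitary representations. This leads to the first of the following two classical notions.

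\begin{dfn}
Let $G$ be a locally compact group. One says that $G$ is \hlight{Wiener} if each proper closed two-sided ideal of $L^1(G)$ is annihilated by some non-zero topologically irreducible $*$-representation of $L^1(G)$ on a Hilbert space. One says that $G$ is \hlight{Hermitian} if each self-adjoint element of $L^1(G)$ has real spectrum.
\end{dfn}

Abelian groups are Wiener, and so are nilpotent groups \cite{Lud79} and compactly generated groups of polynomial growth \cite{Los01}. Non-compact connected semisimple Lie groups are not \cite[Appendix]{Lep76}. Amenability is not sufficient, since Leptin and Poguntke found a solvable Lie group which is not Wiener \cite{LP79}. Hermitian groups are amenable by a theorem of Samei and Wiersma \cite{SW20}, and Omland has recently shown that a finitely generated group is Hermitian only if it is virtually nilpotent \cite{Oml26}.

This article is concerned with groups $G$ that have a \hlight{Gelfand pair}, that is, a compact subgroup $K$ for which the algebra $L^1(K\backslash G/K)$ of $K$-bi-invariant integrable functions is commutative. Monod \cite{Mon20} proved that such a group factors as $G=KP$ with $P$ amenable; see \cite{Mon26,WY26} for recent work on this decomposition. The action of $G$ on $G/P$ gives a family of boundary representations $\pi_z$, $z\in\mathbb{C}$, with spherical functions $\varphi_z$. Carter and White \cite[Theorem A]{CW26} showed that a non-amenable $G$ is not Wiener provided that, for some $z$ with $0<\Re z<1/2$, the representation $\pi_z$ is topologically irreducible on $L^2(G/P)$ and $\varphi_z$ is not positive definite. Using the known theory of principal series, they verified these two hypotheses for boundary transitive groups of automorphisms of trees and for split reductive groups over non-archimedean local fields.

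Our main result decides the Wiener property for every group with a Gelfand pair.

\begin{thmA}
Let $(G,K)$ be a Gelfand pair. The following are equivalent:
\begin{enumerate}[(i)]
   \item $G$ is Wiener;
   \item $G$ is amenable;
   \item $G$ has subexponential growth;
   \item $G$ is Hermitian;
   \item every bounded spherical function of $(G,K)$ is positive definite.
\end{enumerate}
\end{thmA}

The implication (i)$\Rightarrow$(ii) is the theorem of Carter and White without its two hypotheses. The converse is the harder direction, because the Gelfand property concerns only the small subalgebra $L^1(K\backslash G/K)$, whereas (i) and (iv) concern all of $L^1(G)$. We do not assume that $G$ is compactly generated, second countable or totally disconnected, or that $K$ is open.

Some of the other implications were known. It is classical that (iii) implies (ii), and (iv)$\Rightarrow$(ii) is a case of \cite{SW20}. The implication (iii)$\Rightarrow$(v) follows from work of Vogel and Voit on commutative hypergroups \cite{Vog87,Voi88}; see also \cite{BJR90} for Gelfand pairs associated with solvable Lie groups. For groups without a Gelfand pair, (ii) does not imply (iii), and \cite{Oml26} shows that (iii) does not imply (iv).

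The non-amenable half of Theorem A needs much less than a Gelfand pair.

\begin{thmB}
A non-amenable locally compact group with a closed cocompact amenable subgroup is not Wiener. In particular, if $\mathbf{G}$ is a connected reductive group over a local field $k$, split or not, and $\mathbf{G}(k)$ is non-amenable, then $\mathbf{G}(k)$ is not Wiener.
\end{thmB}

It is then natural to ask whether every Wiener group is amenable. Carter and White note in \cite{CW26} that they know of no counterexample. We give one which is finitely presented and simple.

\begin{thmC}
Let $V$ be Thompson's group. Every proper closed ideal of $\ell^1(V)$ is contained in the augmentation ideal. Hence $V$ is a non-amenable Wiener group.
\end{thmC}

By Theorem C and \cite{LP79}, neither implication between (i) and (ii) in Theorem A holds for arbitrary locally compact groups.

Let us describe the proofs and the sources of their ideas. In the non-amenable case we follow \cite{CW26} in using boundary representations on $L^p$-spaces and a finite-dimensionality argument of Godement \cite{God52}. Analyticity in $z$ produces a non-real eigenvalue, and passing to a primitive ideal makes irreducibility unnecessary.

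The amenable case has three steps. First, we adapt Petridis' proof of Pl\"unnecke's inequality \cite{Pet12} to obtain subexponential growth; the new point is that the extremal set in that proof can be chosen $K$-bi-invariant. Second, we bound spectral radii in $L^1(G)$ by working on a weighted $L^2$-space. For compactly supported functions such bounds go back to Hulanicki \cite{Hul72}, and commutativity is what lets us handle the tail of a function. We pass from this bound to the Hermitian property through simple modules, as in Leptin's approach \cite{Lep76b}. Third, we exclude radical quotients using an estimate of Dixmier \cite{Dix60}, much as is done for groups of polynomial growth in \cite{Lep76,Lud79}.

The proof of Theorem C is an analytic version of the support-reduction arguments used for group rings by Bonvallet, Hartley, Passman and Smith \cite{BHPS76}.

\section{Preliminaries on modules, Gelfand pairs and boundary representations}

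\subsection{Conventions}
Ideals are two-sided unless we say otherwise. We fix a left Haar measure on $G$, write $|X|$ for the measure of $X\subseteq G$, and write $e$ for the identity element. The left regular representation on $L^2(G)$ is $\lambda$, and $C_r^*(G)$ is the norm closure of $\lambda(L^1(G))$. The normalised Haar measure of a compact subgroup $K$ is denoted by $m_K$ and regarded as a measure on $G$. Closed ideals of $L^1(G)$ are stable under convolution with bounded measures. Convolution powers are written $f^{*n}$. The spectrum and spectral radius of an element of a Banach algebra are $\sigma(f)$ and $r(f)$.

\subsection{Simple modules}
We refer to \cite{BD73} for the following facts. A left module $W\neq0$ over a Banach algebra $\A$ is \hlight{simple} if $\A v=W$ for each non-zero $v\in W$. The simple modules are, up to isomorphism, the quotients of $\A$ by its maximal modular left ideals, and these left ideals are closed. So a simple module carries a norm with $\norm{av}\le\norm{a}\norm{v}$, and every eigenvalue of $a$ on it has modulus at most $r(a)$. The annihilator $I$ of a simple module is a proper closed ideal. It is also \hlight{prime}: if $a\A b\subseteq I$, then $a\in I$ or $b\in I$.

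\begin{lem}\label{lem:eigen}
Let $\A$ be a Banach algebra, $J$ an ideal, $f\in\A$ and $\theta\in\mathbb{C}\setminus\{0\}$. Suppose that the left ideal
\begin{displaymath} L:=J+\{\theta a-af : a\in\A\} \end{displaymath}
is proper. Then there is a simple module, annihilated by $J$, on which $f$ has the eigenvalue $\theta$. The hypothesis holds when $J=0$ and $\theta$ is a boundary point of $\sigma(f)$.
\end{lem}

\begin{proof}
Put $u:=\theta^{-1}f$. Since $a-au\in L$ for all $a$, the left ideal $L$ is modular, so it lies in a maximal modular left ideal $M$, and $u\notin M$. The simple module $\A/M$ is annihilated by $J$, and $u+M$ is a non-zero vector fixed by $u$.

If $J=0$ and $L=\A$, then $u=a-au$ for some $a$, so $(1+a)(1-u)=1$ in the unitisation of $\A$. If $\theta$ is a boundary point of $\sigma(f)$, then $1-u$ is a two-sided topological divisor of zero and has no left inverse. Hence $L$ is proper in that case.
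\end{proof}

In particular, if a Banach algebra has no simple module, then all of its elements have spectral radius zero.

\subsection{Gelfand pairs}
Let $(G,K)$ be a Gelfand pair; our reference is \cite[Chapter 6]{vD09}. The group $G$ is unimodular. We call sets and functions \hlight{bi-invariant} if they are invariant under left and right translation by $K$. A \hlight{spherical function} is a continuous bi-invariant function $\varphi$ with $\varphi(e)=1$ and
\begin{displaymath} \int_K\varphi(xky)\dd m_K(k)=\varphi(x)\varphi(y)\qquad(x,y\in G). \end{displaymath}
If $\varphi$ is bounded, then $f\mapsto\int_G f\varphi$ is a character of $L^1(K\backslash G/K)$. We say that $\varphi$ is \hlight{positive definite} if $\int_G(g^**g)\varphi\ge0$ for all $g\in C_c(G)$.

The next fact is well known.

\begin{lem}\label{lem:commute}
If $(G,K)$ is a Gelfand pair and $X,Y\subseteq G$ are bi-invariant, then $XY=YX$.
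\end{lem}

\begin{proof}
Let $x\in X$ and $y\in Y$, and let $O$ be a compact neighbourhood of $e$. Choose non-negative bi-invariant $a,b\in C_c(G)$, supported in $KxOK$ and $KyOK$ respectively, with $a(x)>0$ and $b(y)>0$. Then $(b*a)(xy)=(a*b)(xy)>0$, so $xy\in KyOKxOK$. Letting $O$ shrink and using compactness, we get $xy\in KyKxK\subseteq YX$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{thm}[Monod \cite{Mon20}]\label{thm:monod}
If $(G,K)$ is a Gelfand pair, then $G=KP$ for some closed amenable subgroup $P$.
\end{thm}

\subsection{Amenability and growth}
A locally compact group has \hlight{subexponential growth} if $\limsup_n|S^n|^{1/n}\le1$ for every compact subset $S$. It has \hlight{polynomial growth} if for every compact $S$ there is $d$ with $|S^n|=O(n^d)$.

We use three standard facts about amenability. For the first see \cite{EG67}, and for the others see \cite[Chapter 4]{Pat88} and \cite[Appendices F and G]{BHV08}.

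\begin{prop}\label{prop:amenable}
Let $G$ be a locally compact group.
\begin{enumerate}[(i)]
   \item If $G$ is amenable and unimodular, $C\subseteq G$ is compact and $\alpha>1$, then there is a compact set $F$ with $|FC|<\alpha|F|$.
   \item If $G$ is non-amenable, then there is a non-negative $g\in C_c(G)$ with $\int_G g=1$ and $\norm{\lambda(g)}<1$.
   \item If $P$ is a closed amenable subgroup, then the quasi-regular representation $\pi$ on $L^2(G/P)$ satisfies $\norm{\pi(f)}\le\norm{\lambda(f)}$ for all $f\in L^1(G)$.
\end{enumerate}
\end{prop}

We also need two structural results. The first is the Gleason--Yamabe theorem \cite{MZ55}, and the second is due to Guivarc'h \cite{Gui73} and Jenkins \cite{Jen73}.

\begin{thm}\label{thm:structure}
\begin{enumerate}[(i)]
   \item Every locally compact group has an open subgroup $H$ such that $H/N$ is a connected Lie group for some compact normal subgroup $N$ of $H$.
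   \item A connected Lie group of subexponential growth has polynomial growth.
\end{enumerate}
\end{thm}

\subsection{Boundary representations}\label{sec:bdrep}
In this subsection $G$ is any locally compact group with subgroups $K$ and $P$ satisfying the following condition:
\begin{equation}\label{eq:KP}
\begin{gathered}
\text{$K$ is compact, $P$ is closed and amenable,}\\
\text{and $K$ has finitely many orbits on $G/P$.}
\end{gathered}
\end{equation}
The space $G/P$ is then compact, and the $K$-orbits are open and closed. By \cite[\S2.6]{Fol16}, a rho-function for $(G,P)$ gives a quasi-invariant probability measure $\mu$ of full support on $G/P$ for which
\begin{displaymath} c(g,x):=\frac{\mathrm{d}g\mu}{\mathrm{d}\mu}(x) \end{displaymath}
is positive and jointly continuous. Averaging the rho-function on the left over $K$, we may assume that $\mu$ is $K$-invariant. For $z\in\mathbb{C}$, the \hlight{boundary representation} $\pi_z$ acts on $C(G/P)$ by
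\begin{displaymath} (\pi_z(g)\xi)(x):=c(g,x)^z\,\xi(g^{-1}x). \end{displaymath}

Suppose that $0<\Re z<1$ and put $p:=1/\Re z$. Since $|c^z|^p=c$, each $\pi_z(g)$ preserves the $L^p(\mu)$-norm. By density, $\pi_z$ extends to a strongly continuous isometric representation on $L^p(G/P,\mu)$, which we integrate to $L^1(G)$ and to bounded measures. For $z=1/2$ this is the quasi-regular representation.

Given a finite set $F\subseteq\widehat{K}$, let $p_F$ be the idempotent measure $\sum_{\tau\in F}\dim(\tau)\overline{\chi_\tau}\,m_K$, where $\chi_\tau$ is the character of $\tau$, and put
\begin{displaymath} \A_F:=p_F*L^1(G)*p_F. \end{displaymath}
These subalgebras increase with $F$.

\begin{lem}\label{lem:Ktypes}
\begin{enumerate}[(i)]
   \item If $0<\Re z<1$, then $\pi_z(\A_F)$ is finite-dimensional for every finite $F\subseteq\widehat{K}$.
   \item If $I$ is a closed ideal of $L^1(G)$, possibly $L^1(G)$ itself, then $\bigcup_F(I\cap\A_F)$ is dense in $I$.
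\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ As a representation of $K$, the space $L^p(G/P,\mu)$ embeds in a finite direct sum of copies of $L^p(K)$, one for each orbit. Convolution by a trigonometric polynomial has finite rank on $L^p(K)$. So $\pi_z(p_F)$ is a projection of finite rank, and the claim follows.

$(ii)$ Let $a\in I$. By the Peter--Weyl theorem, $L^1(K)$ has a bounded approximate identity consisting of trigonometric polynomials $\phi$. Regarding these as measures on $G$, we have $\phi*a*\phi\to a$, and each $\phi*a*\phi$ lies in some $I\cap\A_F$.
\end{proof}

\section{Proof of Theorem A}

\subsection{Non-amenable groups}
In this subsection $G$ is non-amenable and has subgroups $K$ and $P$ satisfying \eqref{eq:KP}. We do not assume that $(G,K)$ is a Gelfand pair. Take $g$ as in Proposition \ref{prop:amenable}(ii) and put
\begin{equation}\label{eq:f} f:=(g*m_K)^**(g*m_K). \end{equation}
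Then $f\in C_c(G)$ is self-adjoint and $K$-bi-invariant, $\int_G f=1$, and $\norm{\lambda(f)}<1$.

\begin{lem}\label{lem:nonreal}
There are $z\in\mathbb{C}$ with $0<\Re z<1/2$, a non-real number $\theta$, and a non-zero $K$-invariant $\xi\in C(G/P)$ such that $\pi_z(f)\xi=\theta\xi$.
\end{lem}

\begin{proof}
The $K$-invariant functions on $G/P$ form a finite-dimensional space, which $\pi_z(f)$ preserves. Let $T(z)$ be the restriction of $\pi_z(f)$ to this space. The formula
\begin{displaymath} (T(z)\xi)(x)=\int_G f(y)\,c(y,x)^z\,\xi(y^{-1}x)\dd y \end{displaymath}
shows that the coefficients of the characteristic polynomial of $T(z)$ are entire functions of $z$.

If the lemma fails, these functions are real-valued on the strip $0<\Re z<1/2$, hence constant on $\mathbb{C}$. Now $T(0)$ fixes the constant functions, so $1$ is also an eigenvalue of $T(1/2)$. But $\norm{\pi_{1/2}(f)}\le\norm{\lambda(f)}<1$ by Proposition \ref{prop:amenable}(iii), a contradiction.
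\end{proof}

\begin{prop}\label{prop:nonwiener}
A non-amenable locally compact group with subgroups $K$ and $P$ satisfying \eqref{eq:KP} is not Wiener.
\end{prop}

\begin{proof}
Write $\A:=L^1(G)$. Take $z$, $\theta$ and $\xi$ from Lemma \ref{lem:nonreal}, and let $J$ be the kernel of $\pi_z$ in $\A$. The left ideal $J+\{\theta a-a*f:a\in\A\}$ annihilates $\xi$, so it does not contain $f$. By Lemma \ref{lem:eigen} there is a simple module on which $f$ has the eigenvalue $\theta$ and whose annihilator $I$ contains $J$.

We claim that $I$ is maximal among the proper closed ideals. Let $I'$ be a closed ideal which strictly contains $I$. By Lemma \ref{lem:Ktypes}(ii), $I'\cap\A_F\not\subseteq I$ for all sufficiently large $F$. For such $F$ the algebra $\A_F/(I\cap\A_F)$ is non-zero, and it is finite-dimensional by Lemma \ref{lem:Ktypes}(i). It is prime, because $I$ is prime and $a*\A_F*b=a*\A*b$ for $a,b\in\A_F$. By Wedderburn's theorem it is a full matrix algebra, so it is simple. The image of $I'\cap\A_F$ is a non-zero ideal in it, and therefore $\A_F\subseteq I'$. Lemma \ref{lem:Ktypes}(ii) now gives $I'=\A$, proving the claim.

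Suppose that a non-zero $*$-representation $\pi$ annihilates $I$. By the claim, $\ker\pi=I$. Since $f$ lies in $\A_F$ when $F$ consists of the trivial representation, the self-adjoint operator $\pi(f)$ generates a finite-dimensional algebra. Hence $R(\pi(f))=0$ for some non-zero polynomial $R$ which has only real roots and satisfies $R(0)=0$. Then $R(f)\in I$, which forces $R(\theta)=0$. This is impossible, as $\theta$ is not real.
\end{proof}

\subsection{Amenability implies subexponential growth}
The following proposition is a form of Pl\"unnecke's inequality for Gelfand pairs. The second step of its proof is Petridis' argument from \cite{Pet12}.

\begin{prop}\label{prop:plunnecke}
Let $(G,K)$ be a Gelfand pair and let $B\subseteq G$ be non-empty, open, relatively compact and bi-invariant. If $|FB|<\alpha|F|$ for some compact set $F$ and some $\alpha>0$, then $|B^n|=O(\alpha^n)$.
\end{prop}

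\begin{proof}
\emph{Step 1: a bi-invariant extremal set.} Let $\mathcal{C}$ be the set of closed subsets of the compact set $KFK$. We give $\mathcal{C}$ the Vietoris topology, which is generated by the sets $\{X:X\subseteq O\}$ and $\{X:X\cap O\ne\emptyset\}$ with $O$ open. This makes $\mathcal{C}$ compact. Define
\begin{displaymath} \Phi(X):=\alpha|X|-|XB|\qquad(X\in\mathcal{C}). \end{displaymath}

The function $X\mapsto|X|$ is upper semicontinuous by outer regularity. We check that $X\mapsto|XB|$ is lower semicontinuous. Let $D\subseteq XB$ be compact. For each $y\in D$ there are an open set $O_y$ meeting $X$ and an open neighbourhood $N_y$ of $y$ with $O_y^{-1}N_y\subseteq B$. Finitely many $N_y$ cover $D$, and $D\subseteq X'B$ whenever $X'$ meets each of the corresponding $O_y$. Inner regularity on the open set $XB$ completes the check. Thus $\Phi$ is upper semicontinuous and attains its maximum on $\mathcal{C}$.

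Since $(X\cup Y)B=XB\cup YB$ and $(X\cap Y)B\subseteq XB\cap YB$, we have
\begin{displaymath} \Phi(X\cup Y)+\Phi(X\cap Y)\ge\Phi(X)+\Phi(Y). \end{displaymath}
So a finite union of maximisers is a maximiser. From now on let $X$ be the closure of the union of all maximisers. It is the limit in $\mathcal{C}$ of the net of finite unions, so it is itself a maximiser. Left and right translations by $K$ preserve $\mathcal{C}$ and $\Phi$, and therefore $X$ is bi-invariant. It is non-empty, because $\Phi(X)\ge\Phi(F)>0$. Maximality gives
\begin{equation}\label{eq:extremal} |XB|-|ZB|\le\alpha\bigl(|X|-|Z|\bigr)\qquad\text{for every closed }Z\subseteq X. \end{equation}

\emph{Step 2: Petridis' inequality.} We show that
\begin{equation}\label{eq:petridis} |CXB|\le\alpha|CX| \end{equation}
for every finite $C\subseteq G$, by induction from $C=\emptyset$. Let $C'=C\cup\{y\}$ and put $Z:=X\cap y^{-1}CX$. Then $yZB\subseteq CXB\cap yXB$, so \eqref{eq:extremal} gives
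\begin{displaymath} |C'XB|-|CXB|\le|XB|-|ZB|\le\alpha\bigl(|X|-|Z|\bigr)=\alpha\bigl(|C'X|-|CX|\bigr). \end{displaymath}
This completes the induction. The inequality \eqref{eq:petridis} extends to open sets $C$, since each compact subset of $CXB$ is covered by finitely many of the open sets $yXB$ with $y\in C$.

\emph{Step 3: iteration.} By Lemma \ref{lem:commute}, $XB=BX$. Taking $C=B^n$ in \eqref{eq:petridis}, we get
\begin{displaymath} |B^{n+1}X|=|B^nXB|\le\alpha|B^nX|\qquad(n\ge1). \end{displaymath}
As $G$ is unimodular and $X$ is non-empty, $|B^n|\le|B^nX|\le\alpha^{n-1}|BX|$.
\end{proof}

\subsection{Spectral radii and simple modules}
Throughout this subsection $(G,K)$ is a Gelfand pair and $G$ has subexponential growth.

\begin{prop}\label{prop:radius}
Let $f=a*g*b$, where $a,b\in C_c(G)$ and $g\in L^1(G)$. Then the spectral radius of $f$ in $L^1(G)$ satisfies $r(f)\le\norm{\lambda(f)}$.
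\end{prop}

\begin{proof}
Choose bi-invariant $a',b'\in C_c(G)$ with $|a|\le a'$ and $|b|\le b'$. The function $h:=a'*|g|*b'$ is integrable and bi-invariant, and $|f|\le h$. Fix $\varepsilon>0$. Choose a compact symmetric bi-invariant neighbourhood $S$ of $e$ which contains the support of $a$ and satisfies $\int_{G\setminus S}h\le\varepsilon$. Put
\begin{displaymath} f_0:=f\one_S,\qquad f_1:=f-f_0,\qquad h_1:=h\one_{G\setminus S}. \end{displaymath}
Then $h_1$ is bi-invariant, $|f_1|\le h_1$, $\norm{h_1}_1\le\varepsilon$ and $\norm{\lambda(f_0)}\le\norm{\lambda(f)}+\varepsilon$.

\emph{Step 1: the weight.} Choose $t>1$ with $(t-1)\norm{f}_1\le\varepsilon$, and define
\begin{displaymath} \beta:=\sum_{n\ge1}t^{-n}\one_{S^n},\qquad w:=\beta+\sum_{k\ge1}(2\varepsilon)^{-k}\,\beta*h_1^{*k}. \end{displaymath}
The function $\beta$ is bounded and bi-invariant, and it is integrable because $G$ has subexponential growth. The series for $w$ converges uniformly and in $L^1(G)$, so $w$ has the same three properties.

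If $s\in S$ and $x\in S^n$, then $sx\in S^{n+1}$, so $\beta(sx)\ge t^{-1}\beta(x)$ for all $x\in G$. This inequality is preserved under right convolution by non-negative functions. As $S$ is symmetric, we obtain
\begin{equation}\label{eq:slow} t^{-1}w(x)\le w(sx)\le t\,w(x)\qquad(s\in S,\ x\in G). \end{equation}
Since $(G,K)$ is a Gelfand pair, $h_1$ commutes with $w$. Hence, almost everywhere,
\begin{equation}\label{eq:super} h_1*w=w*h_1=2\varepsilon(w-\beta)\le2\varepsilon w. \end{equation}

\emph{Step 2: convolution on a weighted space.} Let $E$ be the space of functions $\xi=w^{1/2}\zeta$, where $\zeta\in L^2(G)$ vanishes wherever $w$ does, with the norm $\norm{\xi}_E:=\norm{\zeta}_2$. By the Cauchy--Schwarz inequality, $\norm{\xi}_1\le\norm{w}_1^{1/2}\norm{\xi}_E$. If $|\xi'|\le w^{1/2}\zeta'$ almost everywhere for some $\zeta'\in L^2(G)$, then $\xi'\in E$ and $\norm{\xi'}_E\le\norm{\zeta'}_2$.

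Let $\xi=w^{1/2}\zeta\in E$. By \eqref{eq:slow}, we have $|w(s^{-1}x)^{1/2}-w(x)^{1/2}|\le(t-1)w(x)^{1/2}$ for $s\in S$. As $f_0$ is supported in $S$, it follows that
\begin{displaymath} |f_0*\xi|\le w^{1/2}\bigl(|f_0*\zeta|+(t-1)\,|f_0|*|\zeta|\bigr). \end{displaymath}
Therefore $\norm{f_0*\xi}_E\le(\norm{\lambda(f)}+2\varepsilon)\norm{\xi}_E$. For the tail, the Cauchy--Schwarz inequality and \eqref{eq:super} give
\begin{displaymath} |f_1*\xi|^2\le(h_1*w)\,\bigl(h_1*|\zeta|^2\bigr)\le2\varepsilon\,w\,\bigl(h_1*|\zeta|^2\bigr). \end{displaymath}
Thus $\norm{f_1*\xi}_E^2\le2\varepsilon^2\norm{\xi}_E^2$. Adding the two bounds, we find that
\begin{displaymath} \norm{f*\xi}_E\le\bigl(\norm{\lambda(f)}+4\varepsilon\bigr)\norm{\xi}_E\qquad(\xi\in E). \end{displaymath}

\emph{Step 3: conclusion.} We have $a\in E$, because $a$ is bounded and supported in $S$, where $w\ge t^{-1}$. Hence
\begin{displaymath} \norm{f^{*(n+1)}}_1\le\norm{f^{*n}*a}_1\norm{g*b}_1\le\norm{w}_1^{1/2}\norm{a}_E\norm{g*b}_1\bigl(\norm{\lambda(f)}+4\varepsilon\bigr)^n. \end{displaymath}
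So $r(f)\le\norm{\lambda(f)}+4\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

Although Proposition \ref{prop:radius} applies only to special elements, it controls every simple module.

\begin{prop}\label{prop:simple}
Every simple $L^1(G)$-module $W$ admits a norm such that
\begin{displaymath} \norm{xv}\le\norm{\lambda(x)}\norm{v}\qquad(x\in L^1(G),\ v\in W). \end{displaymath}
Consequently, the action extends to an action of $C_r^*(G)$ on the completion of $W$.
\end{prop}

\begin{proof}
Since $C_c(G)$ is dense in $L^1(G)$, it annihilates no non-zero vector of $W$. Choose $v'\in W$ and $a\in C_c(G)$ with $v_0:=av'\ne0$, and then $b\in C_c(G)$ with $bv_0\ne0$. By simplicity there is $g\in L^1(G)$ with $g(bv_0)=v'$. The element $u:=a*g*b$ fixes $v_0$.

Let $M:=\{y\in L^1(G):yv_0=0\}$. This is a maximal left ideal, and $x+M\mapsto xv_0$ identifies $L^1(G)/M$ with $W$. For $y\in M$, the element $f:=u*(u-y)*u$ fixes $v_0$ and has the form required in Proposition \ref{prop:radius}. Therefore
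\begin{displaymath} 1\le r(f)\le\norm{\lambda(f)}\le\norm{\lambda(u)}^2\norm{\lambda(u-y)}. \end{displaymath}
So $u$ does not belong to the closure of $M$ in $L^1(G)$ for the norm $\norm{\lambda(\cdot)}$. This closure is a left ideal containing $M$, so it equals $M$. The quotient of the norm $\norm{\lambda(\cdot)}$ is therefore a norm on $L^1(G)/M$, and it has the required property.
\end{proof}

\subsection{Existence of simple modules}
To obtain the Wiener property from Proposition \ref{prop:simple}, we need every proper closed ideal to annihilate some simple module. The growth estimate in the next proof is Dixmier's \cite{Dix60}.

\begin{prop}\label{prop:weak}
Let $G$ be a locally compact group of subexponential growth. Then every proper closed ideal of $L^1(G)$ annihilates a simple $L^1(G)$-module.
\end{prop}

\begin{proof}
Let $I$ be a closed ideal which annihilates no simple module. By Lemma \ref{lem:eigen}, every element of $L^1(G)/I$ has spectral radius zero. We must show that $I=L^1(G)$.

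Take $H$ and $N$ as in Theorem \ref{thm:structure}(i). Since $H$ is open and $N$ is compact, $H/N$ has subexponential growth. By Theorem \ref{thm:structure}(ii) it has polynomial growth, and hence so does $H$. As $H$ is compactly generated, there is a single $d$ such that $|S^n|=O(n^d)$ for every compact $S\subseteq H$. Fix an integer $m>d/2$.

Let $f\in C_c(H)$ be self-adjoint with $\norm{f}_1=1$, and let $S\subseteq H$ be a compact set containing $e$ and the support of $f$. Consider the entire $L^1(G)$-valued function
\begin{displaymath} u(\zeta):=\sum_{k\ge0}\frac{(i\zeta)^k}{k!}f^{*(k+1)}. \end{displaymath}
For real $t$ we have $u(t)=\exp(it\lambda(f))f$, so $\norm{u(t)}_2=\norm{f}_2$. Let $n$ be the least positive integer with $n\ge6|t|$. The terms with $k<n$ are supported in $S^n$. Since $k!\ge(k/3)^k$, the $k$th term has $L^1$-norm at most $2^{-k}$ when $k\ge n$. Estimating separately on $S^n$ and on its complement gives
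\begin{displaymath} \norm{u(t)}_1\le|S^n|^{1/2}\norm{f}_2+1=O(|t|^{d/2})\qquad(|t|\to\infty). \end{displaymath}

Let $\psi$ be a bounded linear functional on $L^1(G)$ which vanishes on $I$. Since $f+I$ has spectral radius zero, the entire function $\psi\circ u$ has exponential type zero. Subtract its Taylor polynomial of degree $m-1$ and divide by $\zeta^m$. The result is an entire function of exponential type zero which tends to $0$ along the real axis. By the Phragm\'en--Lindel\"of principle \cite[\S6.2]{Boa54}, a function of exponential type zero which is bounded on the real axis is constant. So our function vanishes, and in particular $\psi(f^{*(m+1)})=0$. By the Hahn--Banach theorem, $f^{*(m+1)}\in I$.

Now let $f$ run through non-negative self-adjoint functions in $C_c(H)$ of integral $1$ whose supports shrink to $e$. The functions $f^{*(m+1)}$ form an approximate identity for $L^1(G)$ contained in $I$. Hence $I=L^1(G)$.
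\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm:monod} there is a subgroup $P$ such that \eqref{eq:KP} holds and $K$ is transitive on $G/P$.

(i)$\Rightarrow$(ii). This is Proposition \ref{prop:nonwiener}.

(ii)$\Rightarrow$(iii). Each compact set lies in a set $B$ as in Proposition \ref{prop:plunnecke}. By Proposition \ref{prop:amenable}(i), applied to the closure of $B$, the hypothesis of Proposition \ref{prop:plunnecke} holds for every $\alpha>1$. So $\limsup_n|B^n|^{1/n}\le1$.

(iii)$\Rightarrow$(i). Let $I$ be a proper closed ideal of $L^1(G)$. By Proposition \ref{prop:weak} it annihilates a simple module $W$. By Proposition \ref{prop:simple}, $C_r^*(G)$ acts on the completion of $W$. The kernel of this action is a proper closed ideal of $C_r^*(G)$ containing $\lambda(I)$. Every proper closed ideal of a $C^*$-algebra is annihilated by an irreducible $*$-representation. Composing such a representation with $\lambda$ gives a non-zero topologically irreducible $*$-representation of $L^1(G)$ which annihilates $I$.

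(iii)$\Rightarrow$(iv). Let $f\in L^1(G)$ be self-adjoint. If $\sigma(f)\not\subseteq\mathbb{R}$, then $\sigma(f)$ has a non-real boundary point $\theta$. By Lemma \ref{lem:eigen}, $\theta$ is an eigenvalue of $f$ on a simple module. By Proposition \ref{prop:simple}, it is then an eigenvalue of $\lambda(f)$ on a $C_r^*(G)$-module. Hence $\theta$ lies in the spectrum of $\lambda(f)$ in $C_r^*(G)$. This spectrum is real, a contradiction.

(iv)$\Rightarrow$(v). Let $\varphi$ be a bounded spherical function and let $g\in C_c(G)$. Put $h:=(g*m_K)^**(g*m_K)$. Then $\int_G(g^**g)\varphi=\int_G h\varphi$ is the value at $h$ of a character of $L^1(K\backslash G/K)$. If this value is non-zero, it lies in the spectrum of $h$ in that algebra. It then also lies in the spectrum of $h$ in $L^1(G)$, because a quasi-inverse $y\in L^1(G)$ of a bi-invariant function gives the bi-invariant quasi-inverse $m_K*y*m_K$. By the Shirali--Ford theorem \cite[Theorem 11.4.1]{Pal01}, in a Hermitian Banach $*$-algebra every element $b^*b$ has spectrum in $[0,\infty)$. Thus $\varphi$ is positive definite.

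(v)$\Rightarrow$(ii). Suppose that $G$ is non-amenable. Take $f$ as in \eqref{eq:f}, take $z$ and $\theta$ from Lemma \ref{lem:nonreal}, and put
\begin{displaymath} \varphi_z(x):=\int_{G/P}\pi_z(x)\one_{G/P}\dd\mu. \end{displaymath}
This function is continuous and bi-invariant, and $|\varphi_z|\le1$ because $\pi_z$ is isometric on $L^{1/\Re z}(G/P,\mu)$. As $K$ is transitive on $G/P$, the operator $\pi_z(m_K)$ sends $\xi$ to the constant $\int\xi\dd\mu$. It follows that $\varphi_z$ is spherical. The eigenvector in Lemma \ref{lem:nonreal} is constant, so $\int_G f\varphi_z=\theta$ is not real. In view of \eqref{eq:f}, $\varphi_z$ is not positive definite.
\end{proof}

\begin{rem}
The last paragraph shows that, in a non-amenable Gelfand pair, some $\varphi_z$ with $0<\Re z<1/2$ always fails to be positive definite. Thus one of the two hypotheses in \cite[Theorem A]{CW26} can always be met, and the other is not needed.
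\end{rem}

\begin{rem}
We do not know whether polynomial growth can be added to the list of equivalent conditions in Theorem A. By Theorem \ref{thm:structure}(ii), it can when $G$ is a connected Lie group.
\end{rem}

\section{Proof of Theorem B}

If $N$ is a closed normal subgroup of $G$, then integration over $N$ is a surjective $*$-homomorphism $L^1(G)\to L^1(G/N)$. Hence quotients of Wiener groups are Wiener. By Proposition \ref{prop:nonwiener}, it suffices to find a non-amenable quotient with subgroups satisfying \eqref{eq:KP}. The reduction we use is standard; compare \cite[\S3.3]{BM02}.

\begin{proof}[Proof of Theorem B]
Let $G$ be non-amenable, let $Q$ be a closed cocompact amenable subgroup, and let $G^\circ$ be the identity component.

Suppose first that $G^\circ$ is amenable. Then $L:=G/G^\circ$ is non-amenable and totally disconnected. The closure $P$ of the image of $Q$ is amenable and cocompact in $L$. By van Dantzig's theorem, $L$ has a compact open subgroup $K$. The $K$-orbits in the compact space $L/P$ are open, so there are finitely many of them, and \eqref{eq:KP} holds in $L$.

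Suppose now that $G^\circ$ is non-amenable. Let $R$ be the largest closed normal amenable subgroup of $G^\circ$, which is normal in $G$. The connected group $S:=G^\circ/R$ is non-amenable and has no non-trivial closed normal amenable subgroup. By Theorem \ref{thm:structure}(i) it is a Lie group, and it is semisimple with trivial centre. We use the following facts about such groups; see \cite{Kna02}. The inner automorphisms form an open subgroup of finite index in $\Aut(S)$, which we identify with $S$. There are a maximal compact subgroup $K$ and a closed solvable subgroup $P$ with $S=KP$. All maximal compact subgroups of $S$ are conjugate.

Conjugation defines a continuous homomorphism $G\to\Aut(S)$. It is open, since its restriction to $G^\circ$ is the quotient map onto $S$. Its image $L$ is therefore a quotient of $G$. It contains $S$ with finite index, so it is non-amenable. For $\gamma\in L$, the group $\gamma^{-1}K\gamma$ is conjugate to $K$ in $S$, so it acts transitively on $S/P$. Thus $K$ is transitive on $\gamma S/P$. It follows that $K$ has $[L:S]$ orbits on $L/P$, and \eqref{eq:KP} holds in $L$. This proves the first assertion.

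For the second, let $\mathbf{P}$ be a minimal parabolic $k$-subgroup of $\mathbf{G}$. Then $\mathbf{P}(k)$ is closed and cocompact in $\mathbf{G}(k)$, and it has a closed normal solvable subgroup with compact quotient \cite[Chapter I, \S2]{Mar91}. So it is amenable, and the first assertion applies.
\end{proof}

\section{Proof of Theorem C}

Thompson's group $V$ consists of the homeomorphisms of the Cantor set $\Can:=\{0,1\}^{\mathbb{N}}$ which are given locally by a prefix replacement $ux\mapsto u'x$, where $u$ and $u'$ are finite words. It is finitely presented and simple \cite{CFP96}. It contains non-abelian free groups, so it is non-amenable. In this section we identify group elements with their point masses in $\ell^1(V)$ and write convolution as juxtaposition. The \hlight{augmentation ideal} is $\{f:\sum_{g\in V}f(g)=0\}$, the kernel of the trivial representation.

For a non-empty clopen set $U\subseteq\Can$, let $V_U$ be the subgroup fixing $\Can\setminus U$ pointwise. Call a tuple $(U_1,\dots,U_n)$ of non-empty clopen sets \hlight{separated} if the sets are pairwise disjoint and do not cover $\Can$. The groups $V_{U_i}$ then commute with one another. We use two elementary facts.
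\begin{itemize}
   \item Any two non-empty clopen sets can be partitioned into the same number of cylinders. Hence $V$ is transitive on separated $n$-tuples, and $V_U\cong V$. In particular, $V_U$ is non-abelian and simple, and it contains involutions.
   \item If $ux=u'x$ with $u\neq u'$, then $x$ is periodic. Hence an element of $V$ which fixes a point that is not eventually periodic fixes a neighbourhood of that point pointwise.
\end{itemize}

Fix a closed ideal $I$ of $\ell^1(V)$. For $n\ge1$, consider the following statement:
\begin{itemize}
\item[$(\mathrm{P}_n)$] $(1-g_1)\cdots(1-g_n)\in I$ whenever $(U_1,\dots,U_n)$ is separated and $g_i\in V_{U_i}$ for each $i$.
\end{itemize}

\begin{lem}\label{lem:signs}
Let $(U_1,\dots,U_n)$ be separated and let $s_i\in V_{U_i}$ be involutions. If $(1\pm s_1)\cdots(1\pm s_n)\in I$ for some choice of signs, then $(\mathrm{P}_n)$ holds.
\end{lem}

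\begin{proof}
Suppose that $(1\pm s_i)b\in I$, where $b$ commutes with $V_{U_i}$. The set
\begin{displaymath} N:=\{g\in V_{U_i}:(1-g)b\in I\} \end{displaymath}
is a normal subgroup of $V_{U_i}$. Choose a conjugate $s'\ne s_i$ of $s_i$ in $V_{U_i}$. Then $(1\pm s')b\in I$ with the same sign, so $(s_i-s')b\in I$ and $s_is'\in N$. By simplicity, $N=V_{U_i}$.

We may therefore replace the factors $1\pm s_i$, one at a time, by arbitrary factors $1-g_i$ with $g_i\in V_{U_i}$. Conjugation by $V$ gives the result for all separated $n$-tuples.
\end{proof}

In the next two lemmas we use the following observation. Let $p$ be an idempotent with $\norm{p}_1\le1$, and suppose that $cp+pyp\in I$, where $c\in\mathbb{C}$ and $\norm{y}_1<|c|$. By a Neumann series, $cp+pyp$ is invertible in the algebra $p\ell^1(V)p$, whose identity is $p$. Hence $p\in I$.

\begin{lem}\label{lem:start}
If $I\ne0$, then $(\mathrm{P}_n)$ holds for some $n$.
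\end{lem}

\begin{proof}
Translating and rescaling a non-zero element, we find $f\in I$ of the form
\begin{displaymath} f=1+\sum_{j=1}^m c_jh_j+y, \end{displaymath}
where $m\ge1$, $c_j\in\mathbb{C}$, $h_j\in V\setminus\{e\}$ and $\norm{y}_1<1$. Each $h_j$ moves infinitely many points, so there are $x_j\in\Can$ such that $x_1,h_1x_1,\dots,x_m,h_mx_m$ are distinct. For small enough clopen neighbourhoods $U_j$ of the $x_j$, the tuple $(U_1,h_1U_1,\dots,U_m,h_mU_m)$ is separated. Choose involutions $s_j\in V_{U_j}$, and put
\begin{displaymath} t_j:=h_js_jh_j^{-1}\in V_{h_jU_j},\qquad p:=\prod_{j=1}^m\frac{1-s_j}{2}\cdot\frac{1+t_j}{2}. \end{displaymath}
The factors of $p$ are commuting idempotents of norm $1$. Since
\begin{displaymath} (1+t_j)h_j(1-s_j)=(1+t_j)(1-t_j)h_j=0, \end{displaymath}
we have $ph_jp=0$ for each $j$. Thus $p+pyp=pfp\in I$, and so $p\in I$. Lemma \ref{lem:signs} gives $(\mathrm{P}_{2m})$.
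\end{proof}

\begin{lem}\label{lem:descend}
Suppose that $I$ is not contained in the augmentation ideal. Then $(\mathrm{P}_{n+1})$ implies $(\mathrm{P}_n)$ for every $n\ge1$.
\end{lem}

\begin{proof}
The $V$-orbits in $\Can$ are countable, so we can choose points $x_1,\dots,x_n$ which lie in distinct orbits and are not eventually periodic. Let $H$ be the subgroup fixing all of them. Some $f\in I$ has non-zero sum over $V$, and hence over some left coset of $H$. After translating and rescaling, we may assume that $\sum_{g\in H}f(g)=1$. Choose a finite set $F\subseteq V$ such that $y:=f\one_{V\setminus F}$ has norm less than $1/2$. Then $c:=\sum_{g\in F\cap H}f(g)$ satisfies $|c|>1/2$.

There is a clopen neighbourhood $O\ne\Can$ of $\{x_1,\dots,x_n\}$ which is fixed pointwise by every element of $F\cap H$. Each $g\in F\setminus H$ moves some point $x_{i(g)}$, and $gx_{i(g)}\notin\{x_1,\dots,x_n\}$ because the orbits are distinct. So for small enough clopen neighbourhoods $U_i$ of the $x_i$, all of the tuples
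\begin{displaymath} (U_1,\dots,U_n,\Can\setminus O)\qquad\text{and}\qquad(U_1,\dots,U_n,gU_{i(g)})\quad(g\in F\setminus H) \end{displaymath}
are separated. Choose involutions $s_i\in V_{U_i}$, and consider the idempotent
\begin{displaymath} p:=2^{-n}(1-s_1)\cdots(1-s_n). \end{displaymath}

If $g\in F\cap H$, then $g\in V_{\Can\setminus O}$. By $(\mathrm{P}_{n+1})$ we have $p(1-g)\in I$, so $pgp-p\in I$. If $g\in F\setminus H$ and $i=i(g)$, then $gs_ig^{-1}\in V_{gU_i}$, and $(\mathrm{P}_{n+1})$ gives
\begin{displaymath} pgp=\tfrac12\,pg(1-s_i)p=\tfrac12\,p(1-gs_ig^{-1})gp\in I. \end{displaymath}
Therefore $pfp\equiv cp+pyp$ modulo $I$. Since $f\in I$ and $\norm{y}_1<|c|$, we conclude that $p\in I$. Lemma \ref{lem:signs} gives $(\mathrm{P}_n)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $I$ be a closed ideal which is not contained in the augmentation ideal. By Lemmas \ref{lem:start} and \ref{lem:descend}, $(\mathrm{P}_1)$ holds. So the normal subgroup $\{g\in V:1-g\in I\}$ is non-trivial, and by simplicity it equals $V$. As $I$ is closed, it contains the augmentation ideal. That ideal has codimension one and is not equal to $I$, so $I=\ell^1(V)$.

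Thus every proper closed ideal of $\ell^1(V)$ is annihilated by the trivial representation, and $V$ is Wiener.
\end{proof}

\end{document}
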